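\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\ag}{\mathrm{Ag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\RCD}{\mathbf{RCD}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ul}{\underline}

\title{Axiomatizing Resolved Common Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group \emph{resolves} its distributed knowledge when its members tell
each other everything they know. {\AA}gotnes and W\'ang introduced
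operators $R_G$ for such events, and stated a completeness theorem for the
logic that combines them with distributed and common knowledge. We show
that their system is complete if and only if there are at most two agents.
Replacing its special induction rule by an axiom, we obtain for every
number $n$ of agents a sound and complete axiomatization in the same
language, with finitely many schemata and no rules but modus ponens and
necessitation. The proof yields finite models of exponential size, and
shows that the logic is EXPTIME-complete for $n\ge2$. The new axiom nests
resolution operators, and this cannot be avoided. Up to roughly doubling
the number of agents, the depth of nesting that an axiomatization by
schemata needs is the number of calls needed in a gossip problem. We place
it between $\Omega(n^{4/3}/\log n)$ and $n^2$.
\end{abstract}

\section{Introduction}

A group has \emph{distributed knowledge} of a fact when the fact follows
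from the information of its members taken together. It has \emph{common
knowledge} of the fact when all of them know it, all of them know that, and
so forth \cite{FHMV}. Communication leads from the first kind of knowledge
towards the second. To describe this, {\AA}gotnes and W\'ang \cite{AW}
introduced \emph{resolution operators}: $R_G\phi$ says that $\phi$ holds
once the members of $G$ have pooled their information, in a meeting that
everybody else observes but cannot overhear. Their main theorem states that
a system $\RCD$ is sound and complete for the language with resolution,
distributed knowledge ($D_G$) and common knowledge ($C_G$). Besides standard
principles and reduction axioms, the system has a special induction rule for
common knowledge after resolution.

That rule is too weak. Suppose that there are three agents, and that $2$ and
$3$ meet. Afterwards $p$ is common knowledge just in case it holds along
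every path each of whose steps was, before the meeting, a step for agent $1$
or a step for both $2$ and $3$. Any property $\lambda$ that implies $p$ and is
preserved by such steps will therefore do as an invariant, and
\begin{equation}\label{eq:example}
C_{\{1,2,3\}}\bigl(\lambda\to K_1\lambda\wedge D_{\{2,3\}}\lambda\wedge p\bigr)
\to\bigl(\lambda\to R_{\{2,3\}}C_{\{1,2,3\}}p\bigr)
\end{equation}
is valid. $\RCD$ proves (\ref{eq:example}) when $\lambda$ is a propositional
variable. We shall see that it does not when $\lambda$ is
$\hat K_1\hat K_2\hat K_3q$, where $\hat K_i=\neg K_i\neg$. This formula depends
on links that the meeting destroys, so it cannot serve in an induction
carried out after the meeting. The special rule works before the meeting, but
it asks for an invariant preserved by the steps of $2$ and of $3$ separately.

In this paper we prove that $\RCD$ is incomplete for every number $n\ge3$ of
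agents, and we establish a stronger form of the intended theorem
(Theorem~\ref{thm:main}). No special rule is needed: for every $n$, finitely
many induction schemata give a complete system. The proof also gives finite
models and a decision procedure of optimal complexity. We then ask how far the
system can be simplified. Its axioms nest resolution operators to depth
$\ell(n)+1$, where $\ell(n)$ is a parameter of gossip with conference calls. We
show that even the addition of \emph{all} valid schemata of depth less than
$\ell(m)+m$, where $m=\lfloor(n-1)/2\rfloor$, leaves $\RCD$ incomplete
(Theorem~\ref{thm:depth}), and that $\ell$ grows faster than linearly.

The closest earlier work besides \cite{AW} is that of Baltag and Smets
\cite{BS}. They enrich the static language with \emph{common distributed
knowledge} and epistemic comparisons. In that language they obtain reduction
axioms, completeness and decidability for a class of events that includes
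resolution. Decidability of the present logic follows from their results, but
their derivations use the additional operators. Our axiom adapts the induction
principle for common distributed knowledge to the original language. An
asynchronous version of resolution, without common knowledge, has recently been
axiomatized in \cite{BDL}. Our statements about $\RCD$ concern the system
printed in \cite{AW} and reproduced below; we have not compared it with the
journal version \cite{AWj}.

Section~\ref{sec:background} fixes the language and recalls $\RCD$.
Section~\ref{sec:sequences} collects facts about sequences of resolutions.
Completeness and complexity are treated in Section~\ref{sec:ax}, and
incompleteness in Section~\ref{sec:inc}. Section~\ref{sec:disc} discusses what
remains open.

\section{Background}\label{sec:background}

We fix a countably infinite set of propositional variables and a set
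$\ag=\{1,\dots,n\}$ of agents. A \emph{group} is a non-empty set of agents. A
\emph{model} $\M=(S,\sim,V)$ has a non-empty set $S$ of states, an equivalence
relation $\sim_i$ on $S$ for each agent, and a valuation $V$. We put
${\sim_G}=\bigcap_{i\in G}{\sim_i}$.

\begin{definition}[Language]
With $p$ a variable, $i$ an agent and $G$ a group, formulas are given by
\[\phi::=p\mid\neg\phi\mid\phi\wedge\phi\mid K_i\phi\mid D_G\phi\mid C_G\phi\mid R_G\phi.\]
We write $E_G\phi$ for $\bigwedge_{i\in G}K_i\phi$. Conjunction binds more
strongly than implication. The length $|\phi|$ counts all symbols, including
each agent in a subscript.
\end{definition}

The operators $K_i$, $D_G$ and $C_G$ are the box modalities of $\sim_i$, of
$\sim_G$ and of the transitive closure of $\bigcup_{i\in G}{\sim_i}$. The model
$\M|_G$ results from $\M$ by replacing $\sim_i$ with $\sim_G$ for all $i\in G$,
and
\[\M,s\models R_G\phi\quad\text{iff}\quad\M|_G,s\models\phi.\]
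A formula is \emph{valid} if it is true at all states of all models.

Let $\RCD^-$ be the system in Figure~\ref{fig:base}. An \emph{extension} of it
is obtained by adding axioms or rules. All modalities are normal in $\RCD^-$, so
provable equivalents can be replaced in any extension.

\begin{figure}[htbp]
\centering
\fbox{\begin{tabular}{ll}
(S5)& tautologies and modus ponens; K, T, 4, 5 and necessitation for $K_i$\\
(DK)& K, T and 5 for $D_G$;\quad $K_i\phi\lra D_{\{i\}}\phi$;\quad
      $D_G\phi\to D_H\phi$ if $G\subseteq H$\\
(CK)& K, T and necessitation for $C_G$;\quad $C_G\phi\to E_GC_G\phi$;\\
    & $C_G(\phi\to E_G\phi)\to(\phi\to C_G\phi)$\\
(RR)& $R_Gp\lra p$;\quad $R_G\neg\phi\lra\neg R_G\phi$;\quad
      $R_G(\phi\wedge\psi)\lra R_G\phi\wedge R_G\psi$;\\
    & $R_GD_H\phi\lra D_{G\cup H}R_G\phi$ if $G\cap H\ne\emptyset$;\\
    & $R_GD_H\phi\lra D_HR_G\phi$ if $G\cap H=\emptyset$\\
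(N$_R$)& from $\phi$ infer $R_G\phi$
\end{tabular}}
\caption{The base system $\RCD^-$.}\label{fig:base}
\end{figure}

For a possibly empty sequence $\sigma=G_1\cdots G_k$ of groups, $R_\sigma$ stands
for $R_{G_1}\cdots R_{G_k}$ and $\M|_\sigma$ for $\M|_{G_1}\cdots|_{G_k}$. The
system $\RCD$ of \cite{AW} is $\RCD^-$ together with the rule
\[(\mathrm{RR}_C)\qquad\text{from }\ \phi\to E_H\phi\wedge R_\sigma\psi\
\text{ infer }\ \phi\to R_\sigma C_H\psi.\]
All its axioms are valid and all its rules preserve validity \cite{AW}.

\section{Sequences of Resolutions}\label{sec:sequences}

\subsection{Resolution and Gossip}

Put $f_G(H)=G\cup H$ if $G\cap H\neq\emptyset$, and $f_G(H)=H$ otherwise. For
$\sigma=G_1\cdots G_k$ put $f_\sigma=f_{G_1}\circ\dots\circ f_{G_k}$, and write
$f_\sigma(i)$ for $f_\sigma(\{i\})$. This is the function $\delta$ of \cite{AW}.
We call the finitely many maps $f_\sigma$ \emph{contexts}; the empty sequence
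gives the identity $\id$. Induction on $\sigma$ shows that
\[H\subseteq f_\sigma(H)=\bigcup_{i\in H}f_\sigma(i),\]
and that the relation of the group $H$ in $\M|_\sigma$ is $\sim_{f_\sigma(H)}$.

Contexts have a familiar reading. Let every agent start with one secret, her
own name, and regard a group as a \emph{call} in which the participants
exchange all the secrets they know. Since $f_{\sigma G}(i)$ is $f_\sigma(G)$ for
$i\in G$ and $f_\sigma(i)$ otherwise, $f_\sigma(i)$ is the set of secrets that $i$
knows after the calls $\sigma$.

\begin{definition}[Similarity]
A sequence $\sigma$ is \emph{similar} to $\tau$ via a permutation $\pi$ of $\ag$
if $f_\sigma(i)=f_\tau(\pi(i))$ for all $i$. We let $\ell(n)$ be the least number
such that every sequence over $n$ agents is similar to one of length at most
$\ell(n)$.
\end{definition}

\begin{proposition}\label{prop:gossip}
$\ell(n)\le n(n-1)$, and $\ell(n)=\Omega(n^{4/3}/\log n)$.
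\end{proposition}
\begin{proof}
The proof is given in the appendix.
\end{proof}

\subsection{Some Derivable Formulas}

The following abbreviation quantifies, before the resolutions $\sigma$, over the
steps that members of $H$ can take after them:
\[E^\sigma_H\phi\ :=\ \bigwedge_{i\in H}D_{f_\sigma(i)}\phi.\]

\begin{proposition}\label{prop:basic}
In $\RCD^-$, the operator $R_\sigma$ commutes with the Boolean connectives, and
the following are provable:
\begin{enumerate}
\item $R_\sigma p\lra p$, \ $R_\sigma D_H\phi\lra D_{f_\sigma(H)}R_\sigma\phi$ \ and \
      $R_\sigma E_H\phi\lra E^\sigma_HR_\sigma\phi$;
\item $R_\sigma C_H\phi\to E^\sigma_HR_\sigma C_H\phi\wedge R_\sigma\phi$;
\item $R_\sigma C_H(\phi\to E_H\phi\wedge\psi)\to(R_\sigma\phi\to R_\sigma C_H\psi)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The Boolean laws and clause 1 follow from (RR) by induction on $\sigma$, using
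$K_i\phi\lra D_{\{i\}}\phi$. For empty $\sigma$, clauses 2 and 3 are standard
consequences of (CK). In general, prefix those consequences with $R_\sigma$ by
(N$_R$), distribute, and use clause 1.
\end{proof}

The long sequences in $(\mathrm{RR}_C)$ add no strength: the rule amounts to an
axiom with a single resolution.

\begin{proposition}\label{prop:cr}
Over $\RCD^-$, the rule $(\mathrm{RR}_C)$ is interderivable with
\[(\mathrm{CR})\qquad C_HR_G\psi\to R_GC_H\psi.\]
Moreover, either of them yields $C_HR_\sigma\psi\to R_\sigma C_H\psi$ for all $\sigma$.
\end{proposition}
\begin{proof}
The rule with $\phi=C_HR_G\psi$ gives (CR). From (CR) and (N$_R$) we get the last
statement by induction on $\sigma$. The premise of $(\mathrm{RR}_C)$ yields
$\phi\to C_HR_\sigma\psi$ by (CK), and so the conclusion follows.
\end{proof}

\section{Axiomatizations}\label{sec:ax}

Figure~\ref{fig:new} defines the system $\RCD^+$, in which an axiom of
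\emph{resolved induction} takes the place of $(\mathrm{RR}_C)$. For each $n$ it
adds finitely many schemata to $\RCD^-$. By Proposition~\ref{prop:gossip}, the
explicit bound $n(n-1)+1$ may be used instead of $\ell(n)+1$.

\begin{figure}[htbp]
\centering
\fbox{\begin{tabular}{ll}
($\RCD^-$)& the axioms and rules of Figure~\ref{fig:base}\\
(RI)& $C_{\ag}(\phi\to E^\sigma_H\phi\wedge R_\sigma\psi)\to(\phi\to R_\sigma C_H\psi)$,
      \ for $|\sigma|\le\ell(n)+1$
\end{tabular}}
\caption{The system $\RCD^+$.}\label{fig:new}
\end{figure}

\begin{theorem}\label{thm:main}
The following hold for every $n$, with constants independent of $n$.
\begin{enumerate}
\item A formula is valid if and only if it is provable in $\RCD^+$.
\item Every satisfiable formula $\alpha$ has a model with $2^{O(|\alpha|^2)}$ states.
\item Satisfiability of $\alpha$ is decidable in time $2^{O(|\alpha|)}$. The problem
      is EXPTIME-complete if $n\ge2$.
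\end{enumerate}
\end{theorem}

\subsection{Soundness}

We prove soundness for a more general semantics, which will be needed in
Section~\ref{sec:inc}.

\begin{definition}[Structures]
A \emph{structure} $\N=(S,\approx,T,V)$ has a non-empty set $S$, a valuation $V$,
an equivalence relation $\approx_G$ for each group, with
${\approx_H}\subseteq{\approx_G}$ whenever $G\subseteq H$, and a binary relation
$T_{f,H}$ for each context $f$ and group $H$. It is \emph{standard} if each
$T_{f,H}$ is the transitive closure of $\bigcup_{i\in H}{\approx_{f(i)}}$.

Formulas are evaluated at pairs $(f,s)$. The Boolean clauses are as usual, $K_i$
is read as $D_{\{i\}}$, and
\[\begin{array}{lll}
\N,f,s\models p&\text{iff}&s\in V(p),\\
\N,f,s\models D_H\phi&\text{iff}&\N,f,t\models\phi\text{ whenever }s\approx_{f(H)}t,\\
\N,f,s\models C_H\phi&\text{iff}&\N,f,t\models\phi\text{ whenever }s\mathrel{T_{f,H}}t,\\
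\N,f,s\models R_G\phi&\text{iff}&\N,f\circ f_G,s\models\phi.
\end{array}\]
A formula \emph{holds in} $\N$ if it is true at all pairs $(f,s)$.
\end{definition}

Standard structures are the pseudo models of \cite{AW}. A model $\M$ is a standard
structure with ${\approx_G}={\sim_G}$, and truth at $(f_\sigma,s)$ is then truth at
$s$ in $\M|_\sigma$.

\begin{lemma}[Soundness]\label{lem:sound}
In any structure the axioms {\rm(RR)} hold, and the formulas that hold are closed
under the rules of $\RCD^-$. In a standard structure {\rm(RI)} holds for every
$\sigma$, and all theorems of $\RCD^+$ hold.
\end{lemma}
\begin{proof}
The first statement is immediate from the clauses. In a standard structure, with
$f$ fixed, the axioms in (S5), (DK) and (CK) are verified as usual. Suppose that
the antecedent of (RI) and $\phi$ are true at $(f,s)$, and put $g=f\circ f_\sigma$.
Consider a path from $s$ with steps in $\bigcup_{i\in H}{\approx_{g(i)}}$. Since
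${\approx_{g(i)}}\subseteq{\approx_{f(i)}}$, the formula
$\phi\to E^\sigma_H\phi\wedge R_\sigma\psi$ is true at $(f,t)$ for each $t$ on the
path. In the context $f$, the operator $E^\sigma_H$ ranges over exactly these
steps. By induction along the path, $\phi$ is true at each $(f,t)$, and hence
$\psi$ at each $(g,t)$. So $R_\sigma C_H\psi$ is true at $(f,s)$.
\end{proof}

\subsection{Completeness}

We first show that $\RCD^+$ is closed under the following rule, for sequences of
any length:
\[(\mathrm{Ind})\qquad\text{from }\ \phi\to E^\sigma_H\phi\wedge R_\sigma\psi\
\text{ infer }\ \phi\to R_\sigma C_H\psi.\]
We then show that every extension of $\RCD^-$ closed under (Ind) proves all valid
formulas. This part uses elimination of types, in the manner of Pratt
\cite{Pratt} and of Halpern and Moses \cite{HM}. The remaining types are turned
into a finite model by parity secret sharing. That step is a variant of the
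copying method for intersection modalities \cite{GPT}, and it replaces the
unraveling and folding used in \cite{AW}.

\paragraph{Long Sequences}

\begin{lemma}\label{lem:long}
$\RCD^+$ proves {\rm(RI)} for every $\sigma$. Hence it is closed under {\rm(Ind)}.
\end{lemma}
\begin{proof}
Write $\mathrm{RI}(\sigma,H,\phi,\psi)$ for the formula in Figure~\ref{fig:new}, and
$\psi^\pi$ for the result of renaming the agents in $\psi$ by a permutation $\pi$.
We prove two statements by induction on $|\psi|$:
\begin{itemize}
\item[(a)] if $\sigma$ is similar to $\tau$ via $\pi$, then
           $\vdash R_\sigma\psi\lra R_\tau\psi^\pi$;
\item[(b)] $\vdash\mathrm{RI}(\sigma,H,\phi,\psi)$ for all $\sigma$, $H$ and $\phi$.
\end{itemize}

In (a) we have $f_\sigma(H)=f_\tau(\pi H)$ for all $H$, and $E^\sigma_H$ and
$E^\tau_{\pi H}$ have the same conjuncts. The cases of variables, connectives, $K_i$
and $D_H$ follow from Proposition~\ref{prop:basic}. For $\psi=R_G\chi$, apply (a) to
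$\chi$, noting that $\sigma$ followed by $G$ is similar via $\pi$ to $\tau$ followed
by $\pi G$. For $\psi=C_H\chi$, put $\theta=R_\tau C_{\pi H}\chi^\pi$.
Proposition~\ref{prop:basic}(2) and (a) for $\chi$ give
$\vdash\theta\to E^\sigma_H\theta\wedge R_\sigma\chi$. Necessitation for $C_\ag$ and
(b) for $\chi$ give $\vdash\theta\to R_\sigma C_H\chi$. The converse is symmetric.

Having (a) for all formulas of the present length, we prove (b) for all of them
by induction on $|\sigma|$. If $|\sigma|\le\ell(n)+1$ we have an axiom. Otherwise
write $\sigma=\sigma'\rho$ with $|\rho|=\ell(n)+1$, and let $\rho$ be similar via
$\pi$ to a shorter sequence $\tau$. The argument just given, now using (a) for
$\psi$ and the axiom (RI) for $\rho$, yields
$\vdash R_\tau C_{\pi H}\psi^\pi\to R_\rho C_H\psi$. By (N$_R$),
\[\vdash R_{\sigma'\tau}C_{\pi H}\psi^\pi\to R_\sigma C_H\psi.\]
The sequence $\sigma$ is similar to $\sigma'\tau$ via $\pi$. So by (a) the formulas
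$\mathrm{RI}(\sigma,H,\phi,\psi)$ and $\mathrm{RI}(\sigma'\tau,\pi H,\phi,\psi^\pi)$
have provably equivalent antecedents. The second is provable because
$\sigma'\tau$ is shorter than $\sigma$, and the first follows from it by the
displayed implication.
\end{proof}

\paragraph{Elimination of Types}

Fix a formula $\alpha$. We may assume that every $K_i$ in it has been replaced by
$D_{\{i\}}$.

\begin{definition}[Closure]
Let $P$ be the set of pairs $(\sigma,\phi)$ such that $\phi$ has an occurrence in
$\alpha$ whose enclosing resolution operators, listed from the outside in, are
those of $\sigma$. The \emph{closure} $\Sigma$ consists of
\begin{itemize}
\item $R_\sigma\phi$ for $(\sigma,\phi)\in P$, and $p$ for $(\sigma,p)\in P$;
\item $D_{f_\sigma(H)}R_\sigma\phi$ for $(\sigma,D_H\phi)\in P$;
\item $D_{f_\sigma(i)}R_\sigma C_H\phi$ for $(\sigma,C_H\phi)\in P$ and $i\in H$.
\end{itemize}
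\end{definition}

Note that $\alpha\in\Sigma$, that $|\Sigma|=O(|\alpha|)$, and that $\Sigma$ mentions
only agents occurring in $\alpha$. Also, $D_G\chi\in\Sigma$ implies $\chi\in\Sigma$.

\begin{definition}[Types]
A \emph{type} is a set $t\subseteq\Sigma$ such that $D_G\chi\in t$ implies
$\chi\in t$, and such that for the indicated pairs in $P$:
\[\begin{array}{ll}
(\sigma,p):&R_\sigma p\in t\text{ iff }p\in t;\\
(\sigma,\neg\phi):&R_\sigma\neg\phi\in t\text{ iff }R_\sigma\phi\notin t;\\
(\sigma,\phi\wedge\psi):&R_\sigma(\phi\wedge\psi)\in t\text{ iff }
   R_\sigma\phi\in t\text{ and }R_\sigma\psi\in t;\\
(\sigma,D_H\phi):&R_\sigma D_H\phi\in t\text{ iff }D_{f_\sigma(H)}R_\sigma\phi\in t;\\
(\sigma,C_H\phi):&\text{if }R_\sigma C_H\phi\in t,\text{ then }R_\sigma\phi\in t
   \text{ and }D_{f_\sigma(i)}R_\sigma C_H\phi\in t\text{ for all }i\in H.
\end{array}\]
We write $t\approx_Gu$ if $t$ and $u$ contain the same formulas $D_A\chi$ with
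$A\subseteq G$. A member $t$ of a set $\T$ of types is \emph{defective in} $\T$ if
one of the following is the case:
\begin{itemize}
\item[(D)] for some $D_G\chi\in\Sigma\setminus t$, every $u\in\T$ with $t\approx_Gu$
           contains $\chi$;
\item[(C)] for some $(\sigma,C_H\phi)\in P$ with $R_\sigma C_H\phi\notin t$, every type
           reachable from $t$ within $\T$ by steps in
           $\bigcup_{i\in H}{\approx_{f_\sigma(i)}}$ contains $R_\sigma\phi$.
\end{itemize}
\end{definition}

Start with all types and remove defective ones, one at a time, until none is
left. Call the result $\T^*$. For $t\subseteq\Sigma$, let $\ul t$ be the conjunction
of the members of $t$ and the negations of the members of $\Sigma\setminus t$.

\begin{lemma}\label{lem:elim}
Every extension of $\RCD^-$ closed under {\rm(Ind)} proves
$\bigvee_{t\in\T^*}\ul t$. In particular, it proves $\neg\alpha$ unless some member
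of $\T^*$ contains $\alpha$.
\end{lemma}
\begin{proof}
The disjunction of all $\ul t$ with $t\subseteq\Sigma$ is a tautology. If $t$ is not a
type, then $\vdash\neg\ul t$ by Proposition~\ref{prop:basic} and T for $D_G$. It
remains to show that if $\vdash\bigvee_{u\in\T}\ul u$ and $t$ is defective in $\T$,
then $\vdash\neg\ul t$.

For $v\in\T$, let $v_G$ be the part of $\ul v$ that concerns the formulas
$D_A\chi\in\Sigma$ with $A\subseteq G$. Introspection for $D_A$ and monotonicity in
the group give $\vdash v_G\to D_Gv_G$. Moreover, $v_G$ contradicts $\ul u$ unless
$v\approx_Gu$. Since $\vdash D_G\bigvee_{u\in\T}\ul u$, we obtain
\begin{equation}\label{eq:step}
\vdash\ul v\to D_G\bigvee\{\ul u\mid u\in\T,\ v\approx_Gu\}.
\end{equation}
In case (D) this gives $\vdash\ul t\to D_G\chi$. In case (C), let $\lambda$ be the
disjunction of $\ul u$ over the reachable types $u$, which include $t$. By
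(\ref{eq:step}), $\vdash\lambda\to E^\sigma_H\lambda\wedge R_\sigma\phi$, so (Ind) gives
$\vdash\ul t\to R_\sigma C_H\phi$. In both cases the negation of the consequent is a
conjunct of $\ul t$.
\end{proof}

\paragraph{From Types to Models}

Suppose $\T^*\neq\emptyset$. We define a model $\M$ whose states are the pairs $(t,x)$
such that $t\in\T^*$, and $x$ assigns a bit $x(\theta,i)$ to each
$\theta=D_A\chi\in\Sigma$ and each $i\in A$, subject to
\[\sum_{i\in A}x(\theta,i)\text{ is odd}\quad\text{iff}\quad\theta\in t.\]
Groups are non-empty, so every $t\in\T^*$ occurs in a state. An agent sees just her
own bits: $(t,x)\sim_i(u,y)$ iff $x(\theta,i)=y(\theta,i)$ whenever these are defined.
A variable $p$ is true at $(t,x)$ iff $p\in t$.

\begin{lemma}\label{lem:share}
Let $(t,x)$ be a state and $u\in\T^*$. Then $t\approx_Gu$ if and only if
$(t,x)\sim_G(u,y)$ for some state $(u,y)$.
\end{lemma}
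\begin{proof}
If $(t,x)\sim_G(u,y)$ and $A\subseteq G$, then $x$ and $y$ agree on all bits of
$D_A\chi$, so $t$ and $u$ agree on $D_A\chi$. Conversely, let $t\approx_Gu$. For each
$\theta=D_A\chi$ on which $t$ and $u$ differ, we can choose an agent
$i\in A\setminus G$. Flipping these bits $x(\theta,i)$ gives the required $y$.
\end{proof}

\begin{lemma}[Truth]\label{lem:truth}
For all $(\sigma,\phi)\in P$ and all states $(t,x)$, we have
$\M|_\sigma,(t,x)\models\phi$ iff $R_\sigma\phi\in t$.
\end{lemma}
\begin{proof}
We use induction on $\phi$. Variables and connectives are covered by the definition
of a type.
\begin{itemize}
\item For $R_G\psi$, apply the hypothesis to $(\sigma G,\psi)$.
\item For $D_H\psi$, put $G=f_\sigma(H)$. We have $R_\sigma D_H\psi\in t$ iff
$D_GR_\sigma\psi\in t$. This holds iff every $u\in\T^*$ with $t\approx_Gu$ contains
$R_\sigma\psi$: from left to right by the definitions of $\approx_G$ and of a type, and
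from right to left because $t$ is not defective. By Lemma~\ref{lem:share} and the
hypothesis, the last condition says that $\M|_\sigma,(t,x)\models D_H\psi$.
\item For $C_H\psi$, Lemma~\ref{lem:share} shows that the types of the states reachable
from $(t,x)$ by agents of $H$ in $\M|_\sigma$ are exactly the types reachable from $t$
as in (C). If a type contains $R_\sigma C_H\psi$, it contains
$D_{f_\sigma(i)}R_\sigma C_H\psi$ for all $i\in H$, so every type one step away contains
$R_\sigma C_H\psi$ too. Thus if $R_\sigma C_H\psi\in t$, all reachable types contain
$R_\sigma\psi$. The converse holds because $t$ is not defective. Now apply the
hypothesis.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:ind}
Every extension of $\RCD^-$ closed under {\rm(Ind)} proves all valid formulas.
\end{corollary}
\begin{proof}
If it does not prove $\neg\alpha$, then some $t\in\T^*$ contains $\alpha$ by
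Lemma~\ref{lem:elim}. So $\alpha$ is satisfiable, by Lemma~\ref{lem:truth} with empty
$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clause 1 follows from Lemmas~\ref{lem:sound} and~\ref{lem:long} and
Corollary~\ref{cor:ind}. By soundness and Lemmas~\ref{lem:elim} and~\ref{lem:truth},
$\alpha$ is satisfiable iff some member of $\T^*$ contains it, and in that case it is
satisfied in $\M$. A state of $\M$ is described by $O(|\alpha|^2)$ bits, which gives
clause 2. There are $2^{O(|\alpha|)}$ types, and defects can be found by graph
reachability, so $\T^*$ is computable in time $2^{O(|\alpha|)}$. Finally,
satisfiability is already EXPTIME-hard for two S5 agents with individual and common
knowledge \cite{HM}.
\end{proof}

Together with Lemma~\ref{lem:sound}, the theorem has the following consequence.

\begin{corollary}\label{cor:standard}
Valid formulas hold in all standard structures.
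\end{corollary}

\subsection{Two Agents, and a Substitution Rule}

Validity is not preserved by uniform substitution, as $R_Gp\lra p$ shows. It is
preserved by the following restricted form:
\[(\mathrm{Sub})\qquad\text{from $\phi$ infer $\phi[\chi/p]$, if $p$ does not occur
under a resolution operator in $\phi$.}\]
Indeed, evaluating $\phi[\chi/p]$ then amounts to evaluating $\phi$ with $V(p)$
changed to the truth set of $\chi$.

\begin{theorem}\label{thm:two}
$\RCD$ is complete for $n\le2$. With {\rm(Sub)} added, it is sound and complete for
every $n$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:ind} it suffices to derive (Ind). Let $n\le2$. If
$f_\sigma=\id$, then (Ind) is $(\mathrm{RR}_C)$. Otherwise $f_\sigma(i)=\ag$ for both
agents. Put $\chi=D_\ag\psi$, so that $\vdash R_\sigma\chi\lra D_\ag R_\sigma\psi$.
Proposition~\ref{prop:basic}(1) and (DK) give
$\vdash R_\sigma(\chi\to E_H\chi\wedge\psi)$. The rule $(\mathrm{RR}_C)$, with a
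tautology as invariant, gives $\vdash R_\sigma C_H(\chi\to E_H\chi\wedge\psi)$. Hence
$\vdash D_\ag R_\sigma\psi\to R_\sigma C_H\psi$ by Proposition~\ref{prop:basic}(3). The
premise of (Ind) yields $\phi\to D_\ag R_\sigma\psi$, and the conclusion follows.

Now let $n$ be arbitrary. Choose $p$ not occurring in $\psi$, and let $\theta$ be
$p\to E_Hp\wedge\psi$. By (CK), $\vdash C_\ag\theta\to C_H\theta$. So
Propositions~\ref{prop:cr} and~\ref{prop:basic} show that $\RCD$ proves
\[C_\ag R_\sigma\theta\to(p\to R_\sigma C_H\psi)\qquad\text{and}\qquad
R_\sigma\theta\lra(p\to E^\sigma_Hp\wedge R_\sigma\psi).\]
Thus $\RCD$ proves $\mathrm{RI}(\sigma,H,p,\psi)$. In that formula $p$ does not occur
under a resolution operator, so (Sub) gives $\mathrm{RI}(\sigma,H,\phi,\psi)$, and
(Ind) follows.
\end{proof}

\section{Incompleteness}\label{sec:inc}

We now prove that $\RCD$ is incomplete for $n\ge3$, and that shallow axioms cannot
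repair it.

\begin{definition}[Schemata]
A \emph{schema} is a formula in which schematic letters $X,Y,\dots$ may occur besides
the propositional variables. Its \emph{instances} arise by substituting arbitrary
formulas for the letters, and it is \emph{valid} if all its instances are. Its
\emph{depth} is the greatest number of nested resolution operators in the schema
itself. Let $\RCD_k$ be $\RCD$ extended with all instances of all valid schemata of
depth at most $k$. Let $d(n)$ be the least $k$ for which $\RCD_k$ is complete.
\end{definition}

\begin{theorem}\label{thm:depth}
Let $n\ge3$ and $m=\lfloor(n-1)/2\rfloor$. Then
\[\ell(m)+m\ \le\ d(n)\ \le\ \ell(n)+1.\]
In particular, $\RCD$ is incomplete, and $d(n)=\Omega(n^{4/3}/\log n)$.
\end{theorem}

For the lower bound we build a non-standard structure in which all theorems of
$\RCD_k$ hold but an instance of (RI) does not. Non-standard interpretations of
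iteration are familiar from dynamic logic \cite{HKT}. For public announcements,
context-dependent semantics is used to prove incompleteness in \cite{WC}, and
schematic validity is studied in \cite{HHI}.

\subsection{Valid Schemata}

An \emph{assignment} on a structure gives a set $X^f$ of states for each letter $X$ and
context $f$. Schemata are then evaluated like formulas, with $X$ true at $(f,s)$ iff
$s\in X^f$.

\begin{lemma}\label{lem:schema}
A valid schema holds in every standard structure under every assignment.
\end{lemma}
\begin{proof}
We make the context detectable by formulas. Form the standard structure on
$S\times\{0,1\}^\ag$ in which $(s,b)\approx_G(t,c)$ iff $s\approx_Gt$ and $b,c$ agree on
$G$. Steps and paths project to $S$, and they lift from $S$ by keeping $b$ fixed.
Evaluate the variables of the schema through the projection. Take fresh variables $r_j$
and $p_{X,g}$, true at $(s,b)$ iff $b_j=1$ and iff $s\in X^g$, respectively.

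In the context $f$, the formula $K_ir_j\vee K_i\neg r_j$ is true iff $j\in f(i)$. So for
each context $g$, some Boolean combination $\gamma_g$ of these formulas is true exactly
in the context $g$. Substitute $\bigvee_g(\gamma_g\wedge p_{X,g})$ for each $X$. By
induction on the schema, this instance is true at $(f,(s,b))$ iff the schema is true at
$(f,s)$. The instance is valid, so Corollary~\ref{cor:standard} applies.
\end{proof}

\subsection{A Non-Standard Structure}

We say that $\sigma$ \emph{produces} a family $\B$ of groups if each member of $\B$
equals $f_\sigma(i)$ for some $i$.

\begin{lemma}\label{lem:comb}
Let $\B=\{B_0,\dots,B_{r-1}\}$ be a family of groups none of which contains another,
with $B_0=\{1\}$. Let $k\ge0$, and suppose that $\B$ is produced by $\sigma$, but by no
sequence of length at most $k$. Put $H=\{i\mid f_\sigma(i)\in\B\}$ and
$\lambda=\hat K_1\cdots\hat K_nq$. Then the valid formula
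$\mathrm{RI}(\sigma,H,\lambda,p)$ is not provable in $\RCD_k$.
\end{lemma}

\begin{proof}
The empty sequence does not produce $\B$, so $r\ge2$.

\emph{Finite combs.} For $N\ge1$ take the states $(x,h)$ with $0\le x\le N$ and
$0\le h\le n$. Those with $h=0$ form the \emph{spine}, and those with $h=n$ are the
\emph{tips}. There are three kinds of undirected edges, each labelled with a group (see
Figure~\ref{fig:comb}):
\begin{itemize}
\item \emph{tooth edges} from $(x,h-1)$ to $(x,h)$, labelled $\{h\}$;
\item \emph{spine edges} from $(x,0)$ to $(x+1,0)$, labelled $B_{x\bmod r}$;
\item \emph{shortcuts} between any two states of the spine, one labelled $G$ for each
      group $G$ that is a proper subset of a member of $\B$.
\end{itemize}
Let $\approx_G$ be connectedness by edges labelled exactly $G$. If $G\subsetneq G'$,
every edge labelled $G'$ is parallel to a shortcut labelled $G$. We therefore get a
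standard structure $\N_N$. Let $p$ be true iff $x<N$, and let all other variables be
false for now.

\begin{figure}[htbp]
\centering
\mbox{\xymatrix@R=1.3em@C=3em{
\bullet\ar@{-}[d]_{3}&\bullet\ar@{-}[d]_{3}&\bullet\ar@{-}[d]_{3}&&\bullet\ar@{-}[d]_{3}\\
\bullet\ar@{-}[d]_{2}&\bullet\ar@{-}[d]_{2}&\bullet\ar@{-}[d]_{2}&&\bullet\ar@{-}[d]_{2}\\
\bullet\ar@{-}[d]_{1}&\bullet\ar@{-}[d]_{1}&\bullet\ar@{-}[d]_{1}&&\bullet\ar@{-}[d]_{1}\\
\bullet\ar@{-}[r]_{1}&\bullet\ar@{-}[r]_{2,3}&\bullet\ar@{-}[r]_{1}&\cdots\ar@{-}[r]&\bullet
}}
\caption{The comb for $n=3$ and $\B=\{\{1\},\{2,3\}\}$. Any two states in the bottom row
are also joined by shortcuts labelled $\{2\}$ and $\{3\}$.}\label{fig:comb}
\end{figure}

Each $\N_N$ has the following properties, for all contexts $f$, sequences $\tau$ and
groups $G$.
\begin{enumerate}
\item[(i)] $T_{f,G}$ is an equivalence relation containing $\approx_{f(i)}$ for $i\in G$.
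Also $T_{f\circ f_\tau,G}\subseteq T_{f,G}\subseteq T_{f,\ag}$ and
${\approx_{f(f_\tau(G))}}\subseteq T_{f,\ag}$.
\item[(ii)] If $f\ne\id$, each class of $T_{f,\ag}$ contains at most one tip.
\item[(iii)] If $|\tau|\le k$, any two states related by $T_{f_\tau,G}$ are joined by at
most $r(n+1)$ steps in $\bigcup_{i\in G}{\approx_{f_\tau(i)}}$.
\item[(iv)] A step in $\approx_{B_j}$ changes $x$ by at most $1$. The composite of
$\approx_{\{1\}},\dots,\approx_{\{n\}}$, in this order, leads from $(x,h)$ to the tip
$(x,n)$, and to no tip $(y,n)$ with $|x-y|>1$.
\end{enumerate}

Property (i) is true of all standard structures. For (ii), choose $h$ with
$f(h)\ne\{h\}$. As $i\in f(i)$ for all $i$, no $f(i)$ equals $\{h\}$, so every tooth is cut
at its $h$th edge.

For (iii), consider the graph of edges with labels $f_\tau(i)$, $i\in G$. If it contains
shortcuts, the spine is a clique, and connected states are at distance at most
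$2n+1\le r(n+1)$. Otherwise we use that some $B_j$ is not among the labels, since $\tau$
does not produce $\B$. Every $r$th spine edge is then missing, and each component has at
most $r(n+1)$ states.

For (iv), no shortcut is labelled $B_j$, and the spine edges labelled $B_j$ are disjoint.
This gives the first statement. To reach $(x,n)$, stay in place for $h$ steps and then
climb. Conversely, the first step changes $x$ by at most $1$ because $\{1\}=B_0$. The
later steps cannot leave the spine. On the way to a tip they therefore never visit it,
and do not change $x$.

\emph{The limit.} Take the ultraproduct of the $\N_N$, including their relations
$T_{f,G}$, over a non-principal ultrafilter. Its states are pairs $(x,h)$, where $x$
ranges over a non-standard interval $[0,\nu]$. By {\L}o\'s's theorem it is a structure
satisfying (i)--(iv). Call $(x,h)$ \emph{near} if $x$ is a standard natural number.
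Let $\N$ be the ultraproduct with $q$ made true exactly at the near tips.

Let $\N^0$ and $\N^1$ be the variants in which $q$ is true nowhere, and exactly at all
tips. These two are ultraproducts of standard structures. Truth of a given formula in a
given context is a first-order condition. Hence all valid formulas hold in $\N^0$ and
$\N^1$, by Corollary~\ref{cor:standard} and {\L}o\'s's theorem.

\emph{All theorems of $\RCD_k$ hold in $\N$.} The axiom (CR) holds by (i). The axioms in
(S5), (DK) and (CK) are valid schemata of depth $0$. By Lemma~\ref{lem:sound} and
Proposition~\ref{prop:cr}, it is therefore enough to show that an instance $\theta$ of a
valid schema of depth at most $k$ is true at each $(f,s)$.

Suppose $f\ne\id$. By (i), truth at $(f,s)$ depends on the valuation only within the
$T_{f,\ag}$-class of $s$. By (ii), the valuation of $\N$ agrees on this class with that of
$\N^0$ or that of $\N^1$. Since $\theta$ is valid, it is true at $(f,s)$.

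Suppose $f=\id$. Assign to each letter, in each context, the truth set in $\N$ of the
formula substituted for it. Then $\theta$ has the same truth value as the schema under this
assignment. Evaluating the schema at $(\id,s)$ consults $T_{f_\tau,G}$ only for
$|\tau|\le k$. By (i) and (iii), these relations are the genuine transitive closures. So
the schema has the same value as in the standard structure with the same $S$, $\approx$
and $V$. There it is true by Lemma~\ref{lem:schema}.

\emph{The instance of {\rm(RI)} fails.} By (iv), $\lambda$ is true at $(\id,s)$ iff $s$ is
near, and steps in $\approx_{B_j}$ preserve nearness. All near states satisfy $p$. Thus
$\lambda\to E^\sigma_H\lambda\wedge R_\sigma p$ is true at $(\id,s)$ for every $s$, and
$\lambda$ is true at $(\id,(0,0))$. But in each $\N_N$ the relation $T_{f_\sigma,H}$ links
$(0,0)$ with $(N,0)$. In $\N$ it therefore links $(0,0)$ with $(\nu,0)$, where $p$ is
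false. So $R_\sigma C_Hp$ is false at $(\id,(0,0))$.
\end{proof}

For $n=3$, $k=0$ and $\B=\{\{1\},\{2,3\}\}$, the lemma shows that $\RCD$ does not prove
(\ref{eq:example}) with $\lambda=\hat K_1\hat K_2\hat K_3q$.

\subsection{The Depth of an Axiomatization}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The schema (RI) for $\sigma$ is valid and has depth $|\sigma|$, so the upper bound follows
from Theorem~\ref{thm:main}.

For the lower bound, take distinct agents $a_1,\dots,a_m,o_1,\dots,o_m$ other than $1$,
and put $A=\{a_1,\dots,a_m\}$. Choose a sequence $\rho$ over $A$ that is similar to no
sequence over $A$ of length less than $\ell(m)$. Let $\B$ consist of $B_0=\{1\}$ and
\[B_i=f_\rho(a_i)\cup\{o_i\}\qquad(1\le i\le m).\]
No member of $\B$ contains another, and $\rho\,\{a_1,o_1\}\cdots\{a_m,o_m\}$ produces $\B$.
By Lemma~\ref{lem:comb}, it suffices to show that a shortest sequence $\sigma$ producing
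$\B$ has length at least $\ell(m)+m$.

Every call in $\sigma$ has at least two participants. The secrets they know after it lie
within some $B_i$ with $i\ge1$. For otherwise no chain of calls leads from that call to an
agent who ends with a member of $\B$, and the call could be deleted. Hence only the $a_i$
and $o_i$ take part in calls, and nobody ever knows two of the secrets $o_1,\dots,o_m$.

Somebody ends up knowing both $a_i$ and $o_i$, so $o_i$ takes part in a call. Her partners
belong to $A$. Thus each of the $m$ secrets $o_i$ is learned by a member of $A$, while each
of the $m$ members learns at most one of them. So there is a permutation $\pi$ such that
the secret $o_i$ is known only to $o_i$ and $a_{\pi(i)}$. Every call of $o_i$ is therefore
$\{o_i,a_{\pi(i)}\}$, and after the first such call $a_{\pi(i)}$ calls nobody else. The two
end with the same set of secrets, which must be $B_i$.

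Deleting these calls, of which there are at least $m$, leaves a sequence $\tau$ over $A$
with $f_\tau(a_{\pi(i)})=f_\rho(a_i)$ for all $i$. So $|\tau|\ge\ell(m)$, as required. The
growth rate follows from Proposition~\ref{prop:gossip}.
\end{proof}

\section{Discussion}\label{sec:disc}

We have axiomatized resolution with distributed and common knowledge in its own language
and determined its complexity. The system $\RCD$ is complete exactly for $n\le2$
(Theorems~\ref{thm:two} and~\ref{thm:depth}). The gap in the completeness argument of
\cite{AW} is in the last proof of its appendix. There a family of maximal consistent sets,
known to be closed under the updated relations, is taken to be closed under the original
ones. In our notation, this passes from $\lambda\to E^\sigma_H\lambda$ to
$\lambda\to E_H\lambda$. The soundness theorem of \cite{AW}, and its completeness theorem
for the language without common knowledge, are not affected.

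Our results offer two ways to a complete system. One may add the rule (Sub), and then
axioms of depth one suffice for every $n$, by Proposition~\ref{prop:cr} and
Theorem~\ref{thm:two}. Or one may keep to modus ponens and necessitation, and then the
axioms must nest resolution operators to a depth that grows faster than the number of
agents.

We have not determined the exact order of that depth. Theorem~\ref{thm:depth} reduces the
question to the growth of $\ell(n)$, for which our bounds are $n^{4/3}/\log n$ and $n^2$.
The related problem for calls between two agents, without renaming, is left open by
Brouwer, Draisma and Frenk \cite{BDF}, who prove the upper bound $\binom n2$. The sequences
in the appendix use only such calls, so our lower bound applies to their problem as well.
It would also be interesting to find an analogue of (RI) for the asynchronous semantics of
\cite{BDL}.

\appendix
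\section{A Deferred Proof}

\paragraph{Proof of Proposition~\ref{prop:gossip}}
Calls in which nobody learns a secret can be deleted. Every other call increases
$\sum_i|f_\sigma(i)|$, which starts at $n$ and is at most $n^2$. This gives the upper bound.

The function $\ell$ is non-decreasing. Indeed, if an agent takes no part in $\sigma$, her
secret is known to just one agent after any similar sequence. So in that sequence too she
calls nobody else, and she can be dropped. It thus suffices to prove the lower bound for
$n=3s^3$. We find $2^{s^4}$ distinct contexts, none of which can be reached with a call of
more than two agents, even up to similarity.

We use the configuration of Elekes \cite{Elekes}, ordered as in the work of Pach and Tardos
on forbidden cycles \cite{PT}. The agents are the $2s^3$ points of
$\{1,\dots,s\}\times\{1,\dots,2s^2\}$ and the $s^3$ lines $y=ax+b$ with integers
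$1\le a\le s$ and $1\le b\le s^2$. Number the points $P_1,P_2,\dots$ by non-decreasing
abscissa, and the lines $L_1,L_2,\dots$ by non-decreasing slope. The set
$I=\{(i,j)\mid P_i\text{ lies on }L_j\}$ has $s^4$ elements. For $Q\subseteq I$, let
$\sigma_Q$ consist of the calls $\{P_i,L_j\}$ with $(i,j)\in Q$, in lexicographic order.

\emph{Step 1: the context of $\sigma_Q$ determines $Q$.} We claim that for $(i,j)\in I$,
the line $L_j$ learns the secret $P_i$ iff $(i,j)\in Q$. One direction is clear. For the
other, the secret travels by calls at increasing times along a chain of distinct agents
\[P_i=u_0,\ v_1,\ u_1,\ \dots,\ u_{t-1},\ v_t=L_j,\]
which are alternately points and lines. Every agent calls her partners in order of their
numbers. Successive points of the chain share a line, so their abscissae strictly increase.
Successive lines share a point, so their slopes strictly increase. If $t\ge2$, the polygonal
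path $u_0,\dots,u_{t-1}$ runs to the right with all slopes smaller than that of $L_j$. This
is impossible, since both its ends lie on $L_j$. So $t=1$ and $(i,j)\in Q$.

\emph{Step 2: if $\sigma_Q$ is similar to $\tau=G_1\cdots G_z$ via $\pi$, every $G_t$ has at
most two members.} The \emph{position} of a set of secrets is the pair $(i,j)$ of the largest
number of a point and the largest number of a line in it, with $0$ when there is none. The
position of an agent is that of the secrets she currently knows. By induction along
$\sigma_Q$, the participants of the call $\{P_i,L_j\}$ are in position $(i,j)$ after it.
Hence the position of $f_{\sigma_Q}(P_i)$ has first coordinate $i$, and that of
$f_{\sigma_Q}(L_j)$ has second coordinate $j$.

Now run $\tau$. A \emph{move} is a change of the position of one agent at one call. Its
\emph{gain} is the increase in the sum of the coordinates. Neither coordinate ever decreases,
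so gains are positive. For each agent $u$, the secret $u$ belongs to
$f_{\sigma_Q}(u)=f_\tau(\pi(u))$. So we can choose agents $u=u_0,\dots,u_z=\pi(u)$ such that
for each $t$ either $u_{t-1}=u_t$ or both belong to $G_t$. The \emph{track} of $u$ consists of
the moves made by $u_{t-1}$ at the call $G_t$, for $1\le t\le z$. As $u_{t-1}$ and $u_t$ have
the same position after $G_t$, these moves lead consecutively from the position of $\{u\}$ to
that of $f_{\sigma_Q}(u)$.

Since $\pi$ is a permutation, the gains of all tracks add up to the total gain of all moves.
The track of $P_i$ keeps the first coordinate equal to $i$, and the track of $L_j$ keeps the
second equal to $j$. So no move lies on two tracks, and consequently every move lies on one.
A position $(i,j)$ with $i,j\ge1$ is nobody's initial position, and is entered by at most two
moves, one on the track of $P_i$ and one on that of $L_j$. A position $(i,0)$ or $(0,j)$ is the
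initial position of a single agent, and is entered by no move. So at most two agents ever
share a position. This proves the claim, because the participants of a call share a position
after it.

\emph{Step 3: counting.} Every $\sigma_Q$ is similar to a sequence of length exactly $\ell(n)$,
after padding with singleton calls. By Step 2, there are at most $n^2$ choices for each of its
calls. By Step 1, that sequence and the permutation determine $Q$. Hence
$2^{s^4}\le n!\,n^{2\ell(n)}$, and
\[\ell(n)\ \ge\ \frac{(n/3)^{4/3}}{2\log_2n}-\frac n2.\]
This completes the proof.\hfill$\square$

\end{document}
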